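# Exact criterion and sharp topological transition for selective random defects on a honeycomb lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Haldane model with random vacancies confined to the sites that distinguish the honeycomb lattice from its 1/6-depleted form. In an explicit parameter range, we prove that a single scalar decides the Chern number of every periodic vacancy configuration. For ordinary site removal, the transition occurs at exactly one defect ratio, and its width in a sample of linear size $L$ is of order $1/L$. At every other defect ratio, the Fermi projector of the infinite lattice is localized and the averaged Chern marker is exactly 1 or 0. A weaker sharpness theorem holds, at a suitable flux, when the bonds bridging each vacancy are also removed. We bound the critical ratio from both sides and show that its proposed linear relation to a hopping modulation fails in general.

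## I. Introduction

The Hall conductance of a two-dimensional insulator is an integer in units of $e^2/h$. The Haldane model shows that this integer, the Chern number, can be nonzero without a net magnetic field [1]. It remains well defined under disorder as long as the Fermi projector is localized [2,3].

It is much harder to determine how disorder changes this integer. Panati, Rojas-Molina, and Rossi proved dynamical delocalization in Chern insulators with a random potential [4], but such arguments do not show that the critical region is a point. Quantitative knowledge comes mainly from simulations. For the Haldane model with on-site disorder, these suggest exponents between the Dirac and quantum Hall values [5]. With vacancies on both sublattices, they give $\nu=2.52(8)$ [6]. Ding and Queiroz described periodic vacancy arrays through the clean Green's function restricted to the vacancies, and treated randomness perturbatively and numerically [7].

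Disorder on one sublattice is special. Castro, López-Sancho, and Vozmediano found that the Chern phase tolerates it unusually well, and attributed this to extended states on the intact sublattice [8]. Ikegami *et al.* [9] restricted the vacancies further, so that a defect ratio $r$ interpolates between the honeycomb and Bishamon-kikko (BK) lattices. In samples of a few thousand sites, they observed a jump of the topological invariants that hardly depends on the configuration. They proposed that it is described by a periodic model with hoppings reduced by a factor $\alpha\simeq1-r$. The range of this relation and the role of localization were left open.

Here we treat this transition without any expansion in the density or strength of the defects. We obtain the Chern number of each configuration, and use it to prove that the transition is sharp. For site removal, the finite-size exponent is $\nu=1$, the smallest value allowed by the bound of Chayes *et al.* [10]. We know of no earlier proof of such statements for a vacancy-driven Chern transition.

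Section II defines the models and specifies their relation to Ref. [9]. Section III contains the results, and Sec. IV lists what remains open. Technical proofs are in the Appendices.

## II. Model and method

### A. Lattice and Hamiltonian

Let $A$ and $B$ be the two sublattices, and let $Y\subset A$ be the $\sqrt3\times\sqrt3$ superlattice whose removal gives the BK lattice. Each hexagon contains one site of $Y$, and each $B$ site has one neighbor in $Y$. Every site of $Y$ is vacant independently with probability $r$. We denote the vacancy set by $V$ and put $\Omega=A\setminus V$. On the remaining sites,

$$
H=\sum_iM_ic_i^\dagger c_i+\Big[\sum_{\langle i,j\rangle}c_i^\dagger c_j+t_2\sum_{\langle\langle i,j\rangle\rangle}e^{i\phi_{ij}}c_i^\dagger c_j+\text{h.c.}\Big].\tag{1}
$$

Here $t_2>0$, $\phi_{ij}=\pm\phi$ are the Haldane phases, and $M_i=-M$ on $A$ and $+M$ on $B$. The nearest-neighbor distance is 1.

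Each $A$ site is surrounded by three $B$–$B$ bonds, which we call its bridges. We consider two models.

- **Model I:** $\phi=\pi/2$, and the bridges of a vacancy are kept. This is ordinary site removal, as in Ref. [6].
- **Model II:** $\phi=\pi/6$, and the bridges of a vacancy are removed.

The simulations of Ref. [9] appear to remove the bridges at $\phi=\pi/2$. Indeed, their crossing at $E\simeq0.3$ for $\alpha\simeq0.3$ matches the level $M+\sqrt3t_2(2+\alpha)$ obtained when the bridges are scaled by $\alpha$. Our sharpness theorems do not cover that combination, so our critical ratios should not be compared with theirs. We do treat it when testing $\alpha\simeq1-r$ in Sec. III D.

Define

$$
\lambda=\sqrt3\,t_2\sin\phi,\qquad m=6\lambda+2M,\qquad h=\frac1{6\lambda-m}+\frac1{3\lambda+3/\lambda-m}.
$$

We assume throughout that

$$
0<m<m_*,\qquad m_*=\begin{cases}81\lambda/16,&\lambda^2\le8/81,\\ 1/\lambda-4/(81\lambda^3),&\lambda^2>8/81,\end{cases}\tag{2}
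$$

and, in model II, that $\lambda^2<1/8$. The clean lattice is then a Chern insulator.

In model I with $t_2=0.3$, we have $m_*\approx1.57$. The values $M/t_2=-3$ and $-3.7$ used in Ref. [9] give $m\approx1.32$ and $0.90$, with $mh\approx0.95$ and $0.54$. An example for model II is $t_2=0.3$, $M/t_2=-2$, with $mh\approx0.33$.

Below, $c$ and $C$ are positive constants that may change from line to line. They never depend on the configuration or the sample size.

### B. Method

#### 1. Topological invariants

A sample of size $L$ consists of $L\times L$ cells of $Y$ and has $N=3L^2$ sites of $B$. We repeat it periodically, which amounts to imposing boundary twists $\theta$. Let $\mathcal C_L$ be the total Chern number of the lowest $N$ bands [2]. This filling, one electron per $B$ site, is $1/2$ on the honeycomb lattice and $3/5$ on the BK lattice.

On the infinite lattice we use the averaged Chern marker of the Fermi projector $\Pi$,

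$$
\mathcal C[\Pi]=2\pi i\,\mathcal T\big(\Pi\,[[X_1,\Pi],[X_2,\Pi]]\big),\tag{3}
$$

where $X_{1,2}$ are the coordinates and $\mathcal T$ is the mean trace per unit area. For a gapped periodic system, Eq. (3) equals the Chern number [3,11]. We choose the orientation so that the clean lattice has Chern number $+1$.

#### 2. Energy forms

Let $\tau_0,\tau_1,\tau_2$ point from an $A$ site to its neighbors, ordered so that the hopping $j\to j+1$ has phase $+\phi$. Put $\zeta=e^{2\pi i/3}$, and let $K$ be the zone corner with $e^{iK\cdot\tau_j}=\zeta^j$. We factor the plane wave of momentum $K$ out of every wave function. The remaining amplitudes are $x$ on $A$, with $x=0$ on $V$, and $u$ on $B$. For $a\in A$, set

$$
(s_a,p_a,q_a)=\frac1{\sqrt3}\sum_j(1,\zeta^j,\zeta^{-j})\,u(a+\tau_j).
$$

The nearest-neighbor hopping is $Tu=\sqrt3\,p$. The bridges of $a$ contribute the energy

$$
2t_2\big[\cos(\phi-\tfrac{2\pi}3)|s_a|^2+\cos\phi\,|p_a|^2+\cos(\phi+\tfrac{2\pi}3)|q_a|^2\big].
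$$

The $A$–$A$ dispersion follows from the clean $B$–$B$ dispersion by $\phi\to-\phi$.

For a plane wave $u$ of unit modulus and momentum $k$, write $P(k)=|p|^2$ and $Q(k)=|q|^2$, so that $|s|^2=3-P-Q$. Let $D=\lambda(P+2Q)$. It vanishes only at $k=0$, where $P,Q=\frac34|k|^2+O(|k|^3)$. We use the same letters for the corresponding Fourier multipliers.

Put $E_0=M+3\lambda$ in model I and $E_0=M$ in model II. The quadratic forms of $H-E_0$ are

$$
\mathcal E_{\rm I}=\langle x,(D-m)x\rangle+2\,\mathrm{Re}\langle x,Tu\rangle-\langle u,Du\rangle,\tag{4}
$$

$$
\mathcal E_{\rm II}=\langle x,(D+3\lambda P-m)x\rangle+2\,\mathrm{Re}\langle x,Tu\rangle+2\lambda\sum_{a\in\Omega}(|p_a|^2-|q_a|^2).\tag{5}
$$

Since $\langle u,Du\rangle=\lambda\sum_{a\in A}(|p_a|^2+2|q_a|^2)$, we have $\mathcal E_{\rm II}\ge\mathcal E_{\rm I}$ at equal $\lambda$ and $m$.

A constant $u$ has $p=q=0$. Hence the state $u_0$ with $x=0$ and constant $u$ is an eigenstate at energy $E_0$ **for every vacancy configuration** in both models.

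Eliminating $u$ from Eq. (4) gives the Schur complement

$$
S(k)=D-m+\frac{3P}{D},\qquad S_0:=S(0)=\frac1\lambda-m.\tag{6}
$$

Appendix A shows that $S$ is continuous and that

$$
S(k)\ge m_*-m>0.\tag{7}
$$

Positivity survives restriction to any set $\Omega$, which is what allows us to handle arbitrary configurations.

## III. Result

### A. Chern number of an arbitrary configuration

Let $e_1(\theta)\le e_2(\theta)\le\cdots$ be the eigenvalues of $H-E_0$ in a sample, and let $a_0$ be the normalized constant vector on $A$. At $\theta=0$, we restrict to the orthogonal complement of $u_0$ and define

$$
\mathcal E'=\mathcal E+\lambda^{-1}|\langle a_0,x\rangle|^2 .
$$

Let $H'$ be the matrix of this form, and put

$$
g_L=\langle 1_\Omega a_0,\,H'^{-1}1_\Omega a_0\rangle.\tag{8}
$$

**Theorem 1.** *In both models, for every $L$ and $V$, the matrix $H'$ is invertible and $e_N(\theta)\le0\le e_{N+1}(\theta)$. These two bands touch only if $g_L=\lambda$, and then only at $\theta=0$. Otherwise*

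$$
\mathcal C_L=\begin{cases}1,&g_L>\lambda,\\0,&g_L<\lambda.\end{cases}
$$

*Proof.* Set $\mathcal E'=\mathcal E$ for $\theta\ne0$, and let $\|(x,u)\|_*^2=\|x\|^2+\langle u,Du\rangle$. Consider the subspaces

$$
\mathcal X_+=\{(x,D^{-1}T^\dagger x)\},\qquad \mathcal X_-=\{(-\beta1_\Omega p,\,u)\},
$$

with $\beta=0$ in model I and $\beta=2\lambda/\sqrt3$ in model II. We claim that

$$
\pm\mathcal E'\ge c\|\cdot\|_*^2\quad\text{on }\mathcal X_\pm,\tag{9}
$$

where $u\perp u_0$ is understood at $\theta=0$.

On $\mathcal X_+$, we have $\mathcal E'\ge\langle x,Sx\rangle$ and $\langle u,Du\rangle\le3\|x\|^2/\lambda$, so Eq. (7) gives the claim. On $\mathcal X_-$, the claim is immediate in model I.

In model II, the $A$ block of $\mathcal E'$ is at most $\Lambda=\max(12\lambda,1/\lambda)$, and $\Lambda<3/(2\lambda)$. Thus, on $\mathcal X_-$,

$$
\mathcal E'\le-\big(2\lambda-\tfrac43\lambda^2\Lambda\big)\|1_\Omega p\|^2-2\lambda\|1_\Omega q\|^2 .
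$$

Now $|p_a|^2+|q_a|^2$ is one third of the sum of $|u_b-u_{b'}|^2$ over the bridges of $a$. Each hexagon contains a triangle of $B$–$B$ bonds, exactly one of which bridges a site of $Y$. The term of that bond is at most twice the sum of the other two. Hence the sum of $|p_a|^2+|q_a|^2$ over $\Omega$ is at least one third of the sum over $A$. This proves Eq. (9).

For $\theta\ne0$, the subspaces have dimensions $|\Omega|$ and $N$, so the min–max principle gives $e_N<0<e_{N+1}$. At $\theta=0$, it shows that $H'$ is invertible with $N-1$ negative eigenvalues.

Passing from $\mathcal E'$ back to $\mathcal E$ is a negative rank-one perturbation, which multiplies the determinant by $1-g_L/\lambda$. Restoring the zero mode $u_0$, we find at $\theta=0$

$$
e_N<0=e_{N+1}\ \ (g_L>\lambda),\qquad e_N=0<e_{N+1}\ \ (g_L<\lambda).
$$

Both eigenvalues vanish if $g_L=\lambda$.

Suppose $g_L<\lambda$. Then $e_{N+1}>0$ for all $\theta$, while $\mathcal E\le0$ on the full $N$-dimensional space $\mathcal X_-$. The projector onto the lowest $N$ bands is therefore injective on $\mathcal X_-$. It identifies the occupied bundle with the trivial bundle of amplitudes $u$, so $\mathcal C_L=0$.

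Suppose $g_L>\lambda$, so that $e_N<0$ for all $\theta$. In model II, first interpolate linearly from $\mathcal E_{\rm II}$ to $\mathcal E_{\rm I}$. Then regard each vacancy as an infinite on-site potential, and lower that potential to zero. Eigenvalues only decrease along this path, so $e_N$ stays negative. Also, $e_{N+1}$ never falls below its final value, which is nonnegative. The bands stay separated all the way to the clean model, so $\mathcal C_L=1$. ∎

In model I, the criterion has an electrostatic form. Let $G=(S|_\Omega)^{-1}$, extended by zero on $V$, and let $w=G\mathbf 1$, where $\mathbf 1$ is the constant function. Then $g_L$ is the average of $w$ over $A$. The restriction $R$ of $S^{-1}$ to $Y$ has the symbol

$$
R(k)=\frac13\sum_{j=0}^2\frac1{S(k+jK)},\qquad R_0:=R(0)=\frac13\Big(\frac1{S_0}+h\Big).
$$

Here we used $(P,Q)=(0,3)$ at $k=K$ and $(3,0)$ at $k=2K$.

Since $Sw=1$ on $\Omega$ and $w=0$ on $V$, we can write

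$$
S_0w=\mathbf 1-S^{-1}\eta,\qquad \eta=(R|_V)^{-1}\mathbf 1,\tag{10}
$$

with $\eta$ supported on $V$. Averaging gives $g_L=1/S_0-\kappa_L/(3S_0^2)$, where

$$
\kappa_L=L^{-2}\langle\mathbf 1,(R|_V)^{-1}\mathbf 1\rangle
$$

is the capacity of the vacancy set per cell. Theorem 1 becomes

$$
\mathcal C_L=1\iff\kappa_L<\kappa_*:=3m(1-\lambda m).\tag{11}
$$

The threshold satisfies

$$
\frac1{\kappa_*}-R_0=\frac13\Big(\frac1m-h\Big).\tag{12}
$$

Because $R$ is positive, the capacity obeys two variational principles:

$$
L^2\kappa_L=\max_{\operatorname{supp}\eta\subset V}\big[2\,\mathrm{Re}\langle\eta,\mathbf 1\rangle-\langle\eta,R\eta\rangle\big]=\min_{v=1\text{ on }V}\langle v,R^{-1}v\rangle.\tag{13}
$$

It therefore grows with $V$, from $0$ on the honeycomb lattice to $1/R_0$ on the BK lattice. If $mh>1$, every configuration has $\mathcal C_L=1$, and the two lattices are smoothly connected. If $mh<1$, the Chern number changes exactly once as the sites of $Y$ are removed, whatever the order of removal.

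### B. Topological transition at a single defect ratio

In this subsection we consider model I with $mh<1$.

**Theorem 2.** *There is an $r_c\in(0,1)$ with the following property. Put $\mathcal C(r)=1$ for $r<r_c$ and $\mathcal C(r)=0$ for $r>r_c$. For all $L$ and $r\ne r_c$,*

$$
\mathrm{Prob}[\mathcal C_L=\mathcal C(r)]\ge1-Ce^{-cL^2(r-r_c)^2},\tag{14}
$$

*with constants independent of $r$. For large $L$, the interval of $r$ on which $\mathrm{Prob}[\mathcal C_L=1]$ falls from $3/4$ to $1/4$ has length between $c/L$ and $C/L$.*

*Proof.* Appendix A shows that $w$ is well defined and bounded for any configuration on the infinite lattice. It also shows that two configurations obey

$$
|w_a-w_a'|\le C\sum_{y\in V\triangle V'}(1+|a-y|)^{-3}.\tag{15}
$$

Let $g(r)$ be the expectation of $w$ on the infinite lattice, averaged over the three $A$ sites of a cell. The periodic and infinite ensembles can be coupled to agree within distance $cL$ of a given site. Hence $|\mathbb Eg_L-g(r)|\le C/L$.

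McDiarmid's inequality [12] concerns a function $f$ of independent variables. If changing variable $y$ changes $f$ by at most $c_y$, then $\mathrm{Prob}[|f-\mathbb Ef|\ge t]\le2\exp(-2t^2/\sum c_y^2)$. For $f=g_L$, Eq. (15) gives $c_y\le C/L^2$. Therefore

$$
\mathrm{Prob}[|g_L-g(r)|\ge t]\le Ce^{-cL^2t^2}.\tag{16}
$$

We next show that $g$ decreases at a rate bounded away from zero. In a sample, removing one more site $y$ gives

$$
g_L(V)-g_L(V\cup\{y\})=\frac{|w_y|^2}{3L^2G_{yy}}\ge\frac{c|w_y|^2}{L^2}.
$$

By Eq. (10), $R^{-1}(w|_Y)=1/(S_0R_0)$ on $Y\setminus V$. As $R^{-1}$ is bounded, $\sum_{y\in Y}|w_y|^2\ge c|Y\setminus V|$. Differentiating the product measure now gives

$$
-(1-r)\frac{d}{dr}\mathbb Eg_L=\mathbb E\sum_{y\in Y\setminus V}\big[g_L(V)-g_L(V\cup\{y\})\big].
$$

The right side lies between $c(1-r)$ and $C(1-r)$. Thus all difference quotients of $g$ lie in $[-C,-c]$.

We have $g(0)=1/S_0>\lambda$, and $g(1)<\lambda$ by Eq. (12). So $g(r)=\lambda$ has a unique root $r_c$, and $|g(r)-\lambda|\ge c|r-r_c|$. Theorem 1 and Eq. (16) give Eq. (14), and with it the upper bound on the width.

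For the lower bound we use the argument of Ref. [10]. For any event $Z$, the Cauchy–Schwarz inequality gives

$$
\Big|\frac{d}{dr}\mathrm{Prob}[Z]\Big|=\frac{|\mathrm{Cov}(1_Z,|V|)|}{r(1-r)}\le\frac{L}{2\sqrt{r(1-r)}}.
$$

This is $O(L)$ near $r_c$. ∎

The transition is thus insensitive to the configuration because it is a threshold of a self-averaging scalar. Its width scales as $L^{-1/\nu}$ with $\nu=1$.

On the infinite lattice, every finite vacancy pattern occurs somewhere, and a spectral gap cannot be assumed. Both phases nevertheless survive.

**Theorem 3.** *Let $r\neq r_c$, and let $\Pi$ project onto the energies below $E_0$ on the infinite lattice. With constants depending on $r$, the following hold.*

1. *The filling is one electron per $B$ site.*
2. *The number of states per cell in $(E_0-\delta,E_0)$ for $r<r_c$, or in $(E_0,E_0+\delta)$ for $r>r_c$, is at most $Ce^{-c/\delta}$.*
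3. *The projector is localized: $\mathbb E|\Pi_{ij}|^2\le C\exp(-c|i-j|^{1/3})$.*
4. *The spatial average of the Chern marker equals $\mathcal C(r)$ almost surely.*

The proof is in Appendix B.

### C. Transition with the bridges removed

In model II, adding a vacancy is no longer a monotone perturbation. Analyticity replaces monotonicity.

**Theorem 4.** *In model II, $g_L$ converges in probability to a function $\tilde g(r)$ that is real analytic on $[0,1]$. The equation $\tilde g(r)=\lambda$ has finitely many roots. At every other $r$, $\mathcal C_L$ converges in probability to 1 if $\tilde g(r)>\lambda$, and to 0 if $\tilde g(r)<\lambda$. The limit is 1 for small $r$. If $mh<1$, it is 0 for all $r>r_c$, where $r_c$ belongs to model I with the same $\lambda$ and $m$.*

*Proof.* Convergence and analyticity are proved in Appendix C. Since $\tilde g(0)=1/S_0>\lambda$, there are finitely many roots, and Theorem 1 applies away from them. Finally, $\mathcal E_{\rm II}\ge\mathcal E_{\rm I}$, so $e_{N+1}(0)>0$ in model I implies the same in model II. Every configuration that is trivial in model I is therefore trivial in model II. ∎

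In particular, there is no interval of $r$ on which the Chern number remains random.

### D. Critical ratio and effective model analysis

Let $\langle\cdot\rangle$ denote the average over momentum.

**Theorem 5.** *In model I with $mh<1$,*

$$
\frac{1/m-h}{3\langle R\rangle}\le\frac{1-r_c}{r_c}\le\frac{(1/m-h)\langle1/R\rangle}{3}.\tag{17}
$$

*Proof.* We use trial functions in the spirit of Hashin and Shtrikman [13]. Insert $\eta=t1_V$ and $v=\mathbf 1-t1_{Y\setminus V}$ into Eq. (13) and take expectations. The limit $\kappa(r)=\lim\mathbb E\kappa_L$ obeys, for all real $t$,

$$
\kappa(r)\ge2tr-t^2\big[r^2R_0+r(1-r)\langle R\rangle\big],
$$

$$
\kappa(r)\le[1-t(1-r)]^2/R_0+t^2r(1-r)\langle1/R\rangle.
$$

Optimizing each bound gives

$$
\frac{1-r}{r\langle1/R\rangle}\le\frac1{\kappa(r)}-R_0\le\frac{1-r}{r}\langle R\rangle.
$$

Now set $\kappa(r_c)=\kappa_*$ and use Eq. (12). ∎

Cruder bounds require no integration. First, $\langle R\rangle\le1/(m_*-m)$. Second, $\langle1/R\rangle\le\langle S\rangle\le3\lambda-m+3/(2\lambda)$. The last step holds because $k\to-k$ exchanges $P$ and $Q$, and $P/(P+2Q)+Q/(Q+2P)\le1$. At $t_2=0.3$, these bounds give $0.96<r_c<0.997$ for $M/t_2=-3$, and $0.62<r_c<0.90$ for $M/t_2=-3.7$.

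The effective model of Ref. [9], adapted to model I, multiplies all bonds attached to $Y$ by $\alpha$. Rescaling $x$ on $Y$ by $1/\alpha$ turns its energy form into the clean form plus a potential $W=(3\lambda-m)(\alpha^{-2}-1)$ on $Y$. This potential is nonnegative, since $mh<1$ implies $m<3\lambda$. The rescaling preserves the signs of the eigenvalues, so the proof of Theorem 1 applies with $\kappa=1/(R_0+1/W)$. The transition occurs at

$$
\frac{\alpha_c^2}{1-\alpha_c^2}=\frac{(3\lambda-m)(1/m-h)}3=(3\lambda-m)\,J\,\frac{1-r_c}{r_c},\tag{18}
$$

where $\langle1/R\rangle^{-1}\le J\le\langle R\rangle$ by Theorem 5.

This relation can differ greatly from $\alpha_c=1-r_c$. Let $t_2\to0$ with $\mu=m/\lambda\in(0,3)$ fixed. The function $\lambda/S$ is bounded by Eq. (7) and tends to zero wherever $P\ne0$. Hence $\lambda\langle R\rangle\to0$, and Eqs. (17) and (18) give

$$
1-r_c\to1,\qquad\alpha_c^2\to\frac{2(3-\mu)^2}{27-(3-\mu)^2}.\tag{19}
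$$

For $M/t_2=-3$, the limit of $\alpha_c$ is about $0.13$.

The linear relation also fails at $\phi=\pi/2$ with the bridges removed. Fix $L$ and $\mu\in(0,3)$. We show that for small $t_2$, a single vacancy already makes the sample trivial.

The energy form is $\mathcal E_{\rm I}-\lambda\sum_V(|s|^2-|q|^2)$. At $x=0$, it equals $\lambda\sum_\Omega(|s|^2-|q|^2)-3\lambda\|u\|^2\le0$. It is also bounded below by $\mathcal E_{\rm I}-\lambda\|u\|^2$. With $d=P+2Q$, the Schur complement of this lower bound is $\lambda$ times

$$
d-\mu+\frac{3P}{\lambda^2(d+1)}.
$$

If this is positive on $\Omega$ for all $\theta$, then $\mathcal C_L=0$ as in Theorem 1. Suppose positivity fails along a sequence $\lambda\to0$. Compactness gives a unit vector $x$, vanishing on $V$, with $Px=0$ and $\langle x,dx\rangle\le\mu$. The kernel of $P$ is spanned by the waves $k=0$ and $k=K$, on which $d=0$ and $d=6$. Vanishing at one site forces equal weights, so $\langle x,dx\rangle=3>\mu$, a contradiction.

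The effective model behaves differently. The clean energies satisfy $E^2=m^2/4+DS\ge m^2/4$. After the rescaling on $Y$, the effective Hamiltonian differs from the clean one by at most $3\lambda(\alpha^{-2}-1)$ in norm, even if the bridges are also scaled by $\alpha$. It therefore remains a Chern insulator for all $\alpha^2>6/(6+\mu)$, however small $t_2$ is.

## IV. Summary and perspectives

We have determined the Chern number of the Haldane model for arbitrary periodic configurations of selective vacancies in the range (2). Two facts make this possible: a Bloch wave on the intact sublattice survives all defects, and the Schur complement at its energy is positive. For site removal, they yield a unique critical ratio, a transition width of order $1/L$, and a localized Fermi projector on both sides. With the bridges removed at $\phi=\pi/6$, the Chern number can change only at finitely many ratios. The relation $\alpha\simeq1-r$ is not a general law.

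Several questions remain open. We have not proved that model II has only one critical point. Our exponent describes finite-size rounding, and we make no claim about the localization lengths of individual eigenstates. Finally, removing the bridges at $\phi=\pi/2$ destroys the protected wave. Whether that transition crosses over to quantum Hall criticality in large samples is unknown.

## Appendix A: Properties of the Schur complement

**Positivity.** With $d=P+2Q$, we first show for $k\neq0$ that

$$
3P/d\ge1-\tfrac49\sqrt d.\tag{A1}
$$

The three amplitudes of a plane wave around an $A$ site have equal modulus. This gives $p\bar s+s\bar q+q\bar p=0$, and hence $|s|(|q|-|p|)\le|p||q|$.

If $p=0$, then $s=0$ and $d=6$, so Eq. (A1) holds. It also holds if $|q|\le|p|$, since then $3P/d\ge1$. In the remaining case $y=|q|/|p|>1$, and

$$
3=|s|^2+P+Q\le P\,\frac{(y^2-y+1)^2}{(y-1)^2}.
$$

Using $d=P(1+2y^2)$, we obtain

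$$
\frac{(1-3P/d)^2}{d}\le\frac{4(1+y^3)^2}{3(1+2y^2)^3}\le\frac{16}{81}.
$$

The last inequality is equivalent to $5y^6+48y^4-54y^3+24y^2-23\ge0$. This polynomial vanishes at $y=1$ and increases for $y\ge1$, which proves Eq. (A1). Consequently,

$$
S+m\ge\min_{t\ge0}\big[\lambda t^2+\lambda^{-1}\max(0,1-\tfrac49t)\big]=m_*.
$$

**Decay.** We have $3P/D-1/\lambda=2(P-Q)/D$, and $P-Q$ vanishes to third order at $k=0$. So $S$ is continuous, and the $n$th derivatives of $S-S_0$ are $O(|k|^{1-n})$.

Take a smooth dyadic partition around $k=0$. After integration by parts, the shell $|k|\sim2^{-j}$ contributes at most $C2^{-3j}\min\{1,(2^{-j}|a-b|)^{-4}\}$ to $S_{ab}$. Summing over $j$ gives $|S_{ab}|\le C(1+|a-b|)^{-3}$.

Jaffard's theorem [14] states that if a boundedly invertible matrix on $\ell^2(\mathbb Z^2)$ has entries $O((1+|a-b|)^{-\sigma})$ with $\sigma>2$, then so does its inverse. Applied to $1_\Omega S1_\Omega+1_V$, it gives

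$$
|G_{ab}|\le C(1+|a-b|)^{-3}.\tag{A2}
$$

To see that $C$ is uniform in $V$, apply the theorem to one configuration containing every finite pattern. Any other configuration is a local limit of its translates. The inverses converge strongly because they are uniformly bounded.

Finally, let $V\subset V'$. Then $w-w'=G(\mathbf 1-Sw')$, where $\mathbf 1-Sw'$ is bounded and vanishes outside $V'$. Since $G$ vanishes on $V$, Eq. (15) follows. For general $V$ and $V'$, compare both with $V\cup V'$.

## Appendix B: Proof of Theorem 3

We use periodic approximants, a standard tool for Lifshitz tails [15]. Energies are measured from $E_0$. Put $\sigma=+1$ and $I_\delta=(-\delta,0)$ for $r<r_c$. Put $\sigma=-1$ and $I_\delta=(0,\delta)$ for $r>r_c$. Let $\gamma=|g(r)-\lambda|/2$.

**Step 1: Good samples.** For $\ell\le L$, let $\bar w_a$ be the average of $\mathrm{Re}\,w$ over an $\ell\times\ell$ block of cells translated to $a\in A$. Call the sample $\ell$-good if $\sigma(\bar w_a-\lambda)\ge\gamma$ for all $a$. Averaging over $a$ and applying Theorem 1 shows that a good sample has $\mathcal C_L=\mathcal C(r)$.

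The mean of $\bar w_a$ is $\mathbb Eg_L$. By Eq. (15), its McDiarmid constants satisfy $c_y\le C/\ell^2$ and $\sum_yc_y\le C$. For large $L$, a sample is therefore good except with probability $CL^2e^{-c\ell^2}$.

**Step 2: A good sample has no spectrum in $I_\delta$, with $\delta=c/\ell^2$.** Fix $\theta\neq0$. For $\psi=(x,u)$, put $z=D^{-1/2}u$ and $U=TD^{-1/2}$. Block inversion of Eq. (4) gives

$$
\langle\psi,H^{-1}\psi\rangle=\langle x+Uz,G(x+Uz)\rangle-\|z\|^2.
$$

Split $z=z_1+z_2$, where $z_1$ contains the momenta $|k|\le\rho$. The vector $v=Uz_1$ satisfies

$$
\|v\|^2=[\lambda^{-1}+O(\rho)]\|z_1\|^2,\qquad\|v(\cdot+b)-v\|\le\min(2,\rho|b|)\|v\|.
$$

By Eq. (A2), replacing $v_b$ by $v_a$ in $\sum\bar v_aG_{ab}v_b$ costs $O(\sqrt\rho)\|v\|^2$. The result is $\sum w_a|v_a|^2$. Averaging $|v|^2$ over the translations of a block costs a further $O(\rho\ell)\|v\|^2$. Taking real parts,

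$$
\langle v,Gv\rangle=\sum_a\bar w_a|v_a|^2+O(\sqrt\rho+\rho\ell)\|v\|^2.
$$

Choose $\rho=c_1/\ell$ with $c_1$ small. Then $\sigma(\langle v,Gv\rangle-\|z_1\|^2)\ge\gamma\|z_1\|^2/(2\lambda)$. Moreover, $U$ and $G$ are bounded, and $\|z_2\|\le C\ell\|\psi\|$ because $D\ge c|k|^2$. Hence

$$
\sigma\langle\psi,H^{-1}\psi\rangle\ge\frac{\gamma}{2\lambda}\|z_1\|^2-C\ell\|z_1\|\|\psi\|-C\ell^2\|\psi\|^2\ge-C'\ell^2\|\psi\|^2.
$$

This excludes eigenvalues in $I_\delta$ for $\delta=1/(C'\ell^2)$. The case $\theta=0$ follows by continuity.

**Step 3: Approximation of the projector.** Zero is not an eigenvalue on the infinite lattice. Indeed, a square-summable zero mode would have $\langle x,Sx\rangle=0$, hence $x=0$ and $Du=0$, hence $u=0$. We may therefore write $\Pi=\chi(H)$, with $\chi=1_{E<0}$ for $\sigma=+1$ and $\chi=1_{E\le0}$ for $\sigma=-1$.

For large $n$, take $\ell=\lceil n^{1/6}\rceil$ and the corresponding $\delta$. Consider the function that steps from 1 to 0 at the midpoint of $I_\delta$. Let $F_n$ be its Bernstein polynomial of degree $n$ on a fixed interval containing all spectra. There $0\le F_n\le1$, and Hoeffding's inequality gives $|F_n-\chi|\le e^{-cn\delta^2}$ outside $I_\delta$.

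Write $\|X\|_2^2=\mathcal T(X^\dagger X)$ and $\varepsilon_n=C\exp(-cn^{1/3})$. In the periodic ensemble with $L=10n$, Steps 1 and 2 give

$$
\|F_n(H)-F_{n+1}(H)\|_2\le\varepsilon_n.
$$

The left side involves only vacancies within distance $2(n+1)$ of one cell, so it has the same value in the infinite ensemble. Since $F_n\to\chi$ pointwise and boundedly, summation gives

$$
\|\Pi-F_n(H)\|_2\le\varepsilon_n\tag{B1}
$$

with new constants.

Statement 3 follows because $F_n(H)$ has range at most $2n$. Statement 2 follows because $|F_n-\chi|\ge1/2$ on $I_{\delta/4}$ for large $n$. Statement 1 follows by evaluating $\mathcal T(F_n(H))$ in the periodic ensemble, where good samples have $N$ occupied bands.

**Step 4: The marker.** The entries of $F_n(H)$ are bounded by 1 and converge in mean square. By Eq. (B1), they obey the bound in statement 3 uniformly in $n$. Hölder's inequality and dominated convergence give $\mathcal C[F_n(H)]\to\mathcal C[\Pi]$. By locality, $\mathcal C[F_n(H)]$ can be evaluated in the periodic ensemble with $L=10n$.

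An operator $F$ of norm at most 1 and range $O(n)$ has $\|[X_j,F]\|\le Cn^3$. For two such operators, it follows that $|\mathcal C[F]-\mathcal C[F']|\le Cn^6\|F-F'\|_2$. Samples that are not good therefore contribute at most $Cn^6\varepsilon_n$.

In a good sample, raise the degree of the Bernstein polynomial at fixed $\delta$. The polynomials converge exponentially to the gapped projector, so the marker of $F_n(H)$ differs from $\mathcal C_L=\mathcal C(r)$ by at most

$$
C\sum_{j\ge n}j^6e^{-cj\delta^2}.
$$

This tends to zero as $n\to\infty$. Thus $\mathcal C[\Pi]=\mathcal C(r)$, and the ergodic theorem gives statement 4. ∎

## Appendix C: Convergence and analyticity in model II

At $\theta=0$, substitute $z=D^{1/2}u$ in $\mathcal E'$. Extend the resulting operator by the identity on the vacant sites and on the constant $z$, and call it $\mathcal K$. Then $g_L=\langle1_\Omega a_0,\mathcal K^{-1}1_\Omega a_0\rangle$.

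By Eq. (9), the spectrum of $\mathcal K$ lies in $\{c\le|E|\le C\}$. By Eq. (5), $\mathcal K$ is a fixed polynomial in $1_V$ and in bounded Fourier multipliers. These multipliers do not depend on $L$ and are continuous except at $k=0$.

**Convergence.** Approximate $1/E$ uniformly by polynomials on $\{c\le|E|\le C\}$. It then suffices to treat the sample average of a field obtained from a constant by finitely many applications of $1_V$ and the multipliers.

Call a field local if it is covariant under translations of $Y$ and depends on the vacancies within a fixed distance. We claim that each of the fields above is approximated arbitrarily well by local fields, in mean square per site as $L\to\infty$. Multiplication by $1_V$ clearly preserves this property.

For a multiplier, split a local field into its mean and its fluctuation. The mean is $Y$-periodic, and its image is a periodic field independent of $L$. The fluctuation has finite-range correlations and hence a bounded spectral density. Replace the multiplier acting on it by one of finite range. The mean-square error is at most a constant times the Riemann sum of the squared difference of the symbols. This can be made arbitrarily small, which proves the claim.

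Sample averages of local fields obey the law of large numbers. Hence $g_L$ converges in probability to a constant $\tilde g(r)$. Since $g_L$ is bounded, $\mathbb Eg_L\to\tilde g(r)$ as well.

**Analyticity.** Duerinckx and Gloria proved an analogous result for homogenized elliptic coefficients [16]. Here we use Mookerjee's augmented space [17]. Write $r=\sin^2\vartheta$, attach a two-level system to each $y\in Y$, and replace the vacancy indicator at $y$ by the projector

$$
\omega_y(\vartheta)=\begin{pmatrix}\sin^2\vartheta&\sin\vartheta\cos\vartheta\\ \sin\vartheta\cos\vartheta&\cos^2\vartheta\end{pmatrix}.
$$

Disorder averages become expectation values in the product of the first basis states.

The operator $\sum_y|y\rangle\langle y|\otimes\omega_y(\vartheta)$, which replaces $1_V$, is a direct sum over $y$. Giving $\vartheta$ a small imaginary part therefore changes it by $O(|\mathrm{Im}\,\vartheta|)$ in norm, uniformly in $L$. By the Neumann series, $\mathcal K^{-1}$ is analytic and uniformly bounded in a strip $|\mathrm{Im}\,\vartheta|<c$.

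The polynomials $\mathbb Eg_L$ in $r$ are thus uniformly bounded in a complex neighborhood of $[0,1]$. They converge on $[0,1]$, so their limit is analytic by Vitali's theorem. ∎
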